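\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lw}{L^1_{w;x}}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde{\vartheta}}

\begin{document}
\title{\bf A short proof of polynomial mixing for stochastic conservation laws with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
Dong, Zhang and Zhang showed that a scalar conservation law with a strongly increasing flux, multiplicative noise and zero Dirichlet data has a unique invariant measure, which attracts all initial data at a uniform polynomial rate. We give a short proof of their theorem, with an explicit constant. The dissipative weighted estimate behind it is deduced from the well-posedness theory by adding one space variable and splitting the initial data.

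\tableofcontents

\section{Introduction}
This paper concerns the convergence to equilibrium of randomly forced scalar conservation laws. Let $(\Omega,\mathcal F,\mathbb P,\{\mathcal F_t\}_{t\ge0},(\beta_k)_{k\ge1})$ be a stochastic basis, with a complete right-continuous filtration and independent real $\{\mathcal F_t\}$-Wiener processes $\beta_k$. Write $W=\sum_k\beta_ke_k$, where $(e_k)$ is an orthonormal basis of a separable Hilbert space. On a bounded Lipschitz domain $D\subset\R^d$, and for an arbitrary $T>0$, we consider
\begin{equation}\label{eq}
\begin{aligned}
du+\operatorname{div}A(u)\,dt&=\Phi(u)\,dW(t)&&\text{in }(0,T)\times D,\\
u(0,\cdot)&=\vt&&\text{in }D,\\
u&=0&&\text{on }\Sigma=(0,T)\times\partial D.
\end{aligned}
\end{equation}

Even when $\Phi=0$, the boundary condition cannot be imposed pointwise. Its entropy interpretation is due to Bardos, Le Roux and N\'ed\'elec \cite{BLN} for solutions of bounded variation and to Otto \cite{O} for bounded solutions. Imbert and Vovelle \cite{IV} expressed it in the kinetic language of Lions, Perthame and Tadmor \cite{LPT}, by means of nonnegative defect measures on the boundary.

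With noise, the kinetic theory was developed on the torus by Debussche and Vovelle \cite{DV1}. The Dirichlet problem was solved by Vallet and Wittbold \cite{VW} for additive noise, and by Bauzet, Vallet and Wittbold \cite{BVW} for multiplicative noise and Lipschitz flux. Kobayasi and Noboriguchi \cite{KN16,KN18} allowed fluxes of polynomial growth, and we use their notion of solution.

Invariant measures for periodic problems with additive noise were studied in \cite{EKMS,DV2,CP}. For \eqref{eq}, Dong, Zhang and Zhang \cite[Theorem 3.6]{DZZ} proved unique ergodicity and polynomial mixing. They adapted the weighted $L^1$ method that Dareiotis, Gess and Tsatsoulis \cite{DGT} had introduced for porous media equations. Their central estimate is a ``super contraction'': a weighted $L^1$ contraction with an additional dissipative term. They obtain it by doubling the variables in the presence of the weight, which involves boundary charts and weak traces. Further doubling arguments, for viscous approximations, provide continuity in time. We know of no other proof of their theorem.

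Our aim is to prove the same theorem without these computations. The only result on \eqref{eq} that we import is the well-posedness theorem of Kobayasi and Noboriguchi, whose uniqueness part is the ordinary $L^1$ contraction. That inequality involves no weight and gives no decay; it also holds for $A=0$. We pass from it to the super contraction by two observations.
\begin{itemize}
\item \emph{The weight is a change of domain.} A solution on $D$, viewed as a function of one more variable, solves the Dirichlet problem in the region under the graph of the weight. Its $L^1$ norm there is its weighted norm on $D$.
\item \emph{The dissipation comes from the weak form of the equation.} If two data are ordered and agree near $\partial D$, one test function bounds the initial rate of change of the weighted distance. Any two data are joined by two such pairs and a third pair, for which the weighted contraction is enough.
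\end{itemize}
The weight, the statement of the super contraction and its conversion into a rate are taken from \cite{DZZ,DGT}. Adding a dummy variable is the classical method of descent, and the interplay of order, conservation and $L^1$ contraction is in the spirit of Crandall and Tartar \cite{CT}. Our contribution is the use of these two devices to prove the super contraction.

Section 2 fixes the hypotheses and the notion of solution, and Section 3 contains the statements. The super contraction is proved in Section 4. The Markov semigroup is constructed in Section 5, and its mixing is established in Section 6.

\section{Preliminaries}
We write $L^p_x=L^p(D)$ and $L^p_\omega L^p_x=L^p(\Omega\times D)$, and we set $\langle f,\varphi\rangle=\int_D\int_\R f\varphi\,d\xi dx$. Surface measure is denoted by $\sigma$. Fix $C_0>\max_{x\in\bar D}(x_1+\dots+x_d)$ and put
\[
w(x)=C_0-(x_1+\dots+x_d),\qquad \|f\|_{\Lw}=\int_D|f|\,w\,dx .
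\]
Since $w>0$ on $\bar D$, the space $\Lw$ is $L^1_x$ with an equivalent norm.

\subsection{Hypotheses}
\begin{description}
\item[(H1)] $A\in C^2(\R;\R^d)$ has odd, strictly increasing components. For some $q_0\ge1$ and $C,C_{q_0}>0$, and with $a=A'$,
\begin{align}
|a(\xi)-a(\zeta)|&\le C(1+|\xi|^{q_0-1}+|\zeta|^{q_0-1})|\xi-\zeta|,\label{growth}\\
\sum_{j=1}^d|A_j(\xi)-A_j(\zeta)|&\ge C_{q_0}|\xi-\zeta|^{q_0+1}.\label{coercive}
\end{align}
\item[(H2)] The datum $\vt$ is $\mathcal F_0\otimes\mathcal B(D)$-measurable and lies in $L^q_\omega L^q_x$, where $q>2(q_0+1)$ is fixed.
\item[(H3)] $\Phi(u)e_k=g_k(\cdot,u)$, where $g_k\in C(D\times\R)$ and
\begin{gather*}
G^2(x,\xi):=\sum_k|g_k(x,\xi)|^2\le C(1+\xi^2),\\
\sum_k|g_k(x,\xi)-g_k(y,\zeta)|^2\le C(|x-y|^2+|\xi-\zeta|^2).
\end{gather*}
\end{description}
We set $B=A_1+\dots+A_d$. Then $B'\ge0$, and the left side of \eqref{coercive} equals $|B(\xi)-B(\zeta)|$.

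\begin{remark}
These are the hypotheses (H1)--(H3) of \cite{DZZ}. The mixing theorem there also assumes $|g_k(x,\xi)|\le C_k(1+|\xi|)$ with $\sum_kC_k^2<\infty$, which we do not need.
\end{remark}

\subsection{Kinetic solution}
\begin{dfn}[Kinetic measure]
A kinetic measure is a weakly measurable random finite nonnegative measure $m$ on $[0,T)\times D\times\R$ such that $\E\,m(\{|\xi|\ge R\})\to0$ as $R\to\infty$, and such that $t\mapsto\int_{[0,t]\times D\times\R}\phi\,dm$ is predictable for each $\phi\in C_b(D\times\R)$.
\end{dfn}

Given $u$, put $f_+=I_{u>\xi}$ and $f_-=f_+-1$. Define $f^0_\pm$ and $f^b_\pm$ in the same way, with $u$ replaced by $\vt$ and by $0$ respectively. Let $M_N=\max_{|\xi|\le N}|a(\xi)|$.

\begin{dfn}[Kinetic solution]\label{def}
A predictable $L^q_x$-valued process $u$ with
\begin{equation}\label{moment}
\E\operatorname*{ess\,sup}_{0\le t\le T}\|u(t)\|_{L^q_x}^q<\infty
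\end{equation}
is a kinetic solution of \eqref{eq} if there are a kinetic measure $m$ and, for each $N>0$, nonnegative predictable functions $\bar m^\pm_N\in L^1(\Omega\times\Sigma\times(-N,N))$ with $\bar m_N^\pm\to0$ as $\xi\to\pm N$, such that the following holds. For both signs and every $\varphi\in C_c^\infty([0,T)\times\bar D\times(-N,N))$, almost surely,
\begin{equation}\label{kin}
\begin{aligned}
&\int_0^T\langle f_\pm,\partial_t\varphi+a\cdot\nabla\varphi\rangle\,dt+\langle f^0_\pm,\varphi(0)\rangle
+\int_{\Sigma\times\R}\big(M_Nf^b_\pm\varphi-\bar m^\pm_N\partial_\xi\varphi\big)\,d\xi d\sigma dt\\
&\quad=m(\partial_\xi\varphi)-\sum_k\int_0^T\!\!\int_D(g_k\varphi)\big|_{\xi=u}\,dxd\beta_k(t)
-\frac12\int_0^T\!\!\int_D(G^2\partial_\xi\varphi)\big|_{\xi=u}\,dxdt .
\end{aligned}
\end{equation}
\end{dfn}
This is \cite[Definition 2.2]{DZZ}, with its two identities written as one. We rely on the following known result.

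\begin{thm}[Well-posedness, \cite{KN16,KN18}]\label{wp}\leavevmode
\begin{description}
\item[(i)] Under (H1)--(H3), problem \eqref{eq} has a unique kinetic solution $u(\cdot;\vt)$. Almost surely, its trajectories start at $\vt$ and are continuous in $L^q_x$.
\item[(ii)] Let $O$ be a bounded Lipschitz domain of any dimension. Let the flux be $C^2$ and satisfy \eqref{growth}, and let the noise satisfy (H3) on $O$. Kinetic solutions $u,\tilde u$ on $O$, with data $\vt,\tvt$ as in (H2), satisfy
\begin{equation}\label{plain}
\E\|u(t)-\tilde u(t)\|_{L^1(O)}\le\E\|\vt-\tvt\|_{L^1(O)}\qquad\text{for a.e. }t.
\end{equation}
\end{description}
\end{thm}

\begin{remark}
In \cite{KN16} these results are formulated for bounded data; part (ii) is Theorem 1 and Corollary 1 there, with zero boundary values. We use the theory for $L^q$ data, as does \cite{DZZ}, where (i) is recalled as Theorem 2.3 and underlies the definition of the semigroup. Inequality \eqref{plain} is the way the uniqueness in (i) is proved, and its proof needs no change for such data. That proof takes place on $\{|\xi|<N\}$ and sees the datum only through the bounded function $I_{\vt>\xi}$, see \cite[Proposition 2]{KN16}. Second moments of the solutions suffice for the limit $N\to\infty$.
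\end{remark}

Since $T$ is arbitrary, uniqueness defines $u(t;\vt)$ for all $t\ge0$. We record three elementary properties.

\begin{lemma}\label{basic}
Assume (H1)--(H3) and let $u=u(\cdot;\vt)$.
\begin{description}
\item[(a)] The maps $t\mapsto u(t)$ and $t\mapsto A(u(t))$ are continuous in $L^1_\omega L^1_x$.
\item[(b)] For $\phi\in C_c^\infty(D)$ and $t\ge0$,
\begin{equation}\label{weak}
\E\int_D(u(t)-\vt)\phi\,dx=\int_0^t\E\int_DA(u(r))\cdot\nabla\phi\,dxdr .
\end{equation}
\item[(c)] For $s\ge0$, the process $u(s+\cdot)$ is the kinetic solution with datum $u(s)\in L^q_\omega L^q_x$ for the shifted basis $\{\mathcal F_{s+t}\}_{t\ge0}$, $(\beta_k(s+\cdot)-\beta_k(s))_{k\ge1}$.
\end{description}
\end{lemma}
\begin{proof}
(a) Continuity of the paths, \eqref{moment} and dominated convergence show that $u$ is continuous in $L^q_\omega L^q_x$. This suffices, because $|A(\xi)-A(\zeta)|\le C(1+|\xi|^{q_0}+|\zeta|^{q_0})|\xi-\zeta|$ and $q\ge q_0+1$.

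(b) Take the expectation of \eqref{kin} for $f_+$ and $\varphi=\theta(t)\phi(x)\eta(\xi/R)$, where $\theta\in C_c^\infty([0,T))$ and $\eta\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. The boundary term and the stochastic integral disappear. Subtracting $I_{0>\xi}$ from both $f_+$ and $f^0_+$ does not change the left side. Since $|\partial_\xi\varphi|\le CR^{-1}I_{|\xi|\ge R}$, the right side tends to $0$ as $R\to\infty$. Dominated convergence gives
\[
\int_0^T\E\int_D\big(\theta'u\phi+\theta A(u)\cdot\nabla\phi\big)\,dxdt+\theta(0)\,\E\int_D\vt\phi\,dx=0 .
\]
Together with (a), this is \eqref{weak}.

(c) In \eqref{kin} replace $\varphi$ by $\theta_\varepsilon(t)\varphi$, where $\theta_\varepsilon$ is smooth and nondecreasing, vanishes for $t\le s$ and equals $1$ for $t\ge s+\varepsilon$. As $\varepsilon\to0$, continuity of the paths gives $\int\theta_\varepsilon'\langle f_\pm,\varphi\rangle dt\to\langle f_\pm(s),\varphi(s)\rangle$. By dominated convergence and the It\^o isometry, the other terms tend to the corresponding integrals over $(s,T)$. The limit is \eqref{kin} for the shifted process, with $m$ and $\bar m_N^\pm$ restricted to $\{t>s\}$.
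\end{proof}
By (a), inequality \eqref{plain} will hold for every $t$ in each of our applications.

\section{Statement of main results}
Hypotheses (H1)--(H3) are assumed from now on.

\subsection{The contraction inequality in the weighted space}
The first result is the super contraction of \cite[Theorem 4.2 and Lemma 4.1]{DZZ}.
\begin{thm}\label{super}
Let $u=u(\cdot;\vt)$ and $\tilde u=u(\cdot;\tvt)$. For all $0\le s\le t$,
\begin{equation}\label{sc}
\E\|u(t)-\tilde u(t)\|_{\Lw}+\int_s^t\E\|B(u(r))-B(\tilde u(r))\|_{L^1_x}\,dr\le\E\|u(s)-\tilde u(s)\|_{\Lw}.
\end{equation}
\end{thm}

\subsection{The continuous extension in the weighted space}
\begin{prp}\label{ext}
For each $T>0$, the map $L^q_x\ni\vt\mapsto u(\cdot;\vt)$ has a unique continuous extension $v:\Lw\to C([0,T];L^1(\Omega;\Lw))$. This extension is $1$-Lipschitz.
\end{prp}

\subsection{Ergodicity and polynomial mixing}
As in \cite[Definition 3.1]{DZZ}, we set
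\[
P_tF(\vt)=\E F(v(t;\vt)),\qquad \vt\in\Lw,
\]
whenever $F:\Lw\to\R$ is bounded and measurable, or Lipschitz. We write $\|F\|_{Lip}$ for the Lipschitz constant of $F$ on $\Lw$.

\begin{prp}\label{feller}
$(P_t)_{t\ge0}$ is a Feller semigroup, and $\|P_tF\|_{Lip}\le\|F\|_{Lip}$.
\end{prp}

The main theorem is the following. Put $q^*=(q_0+1)/q_0$ and
\[
\gamma(t)=(q_0C_{q_0})^{-1/q_0}\,\|w\|_{L^{q^*}_x}^{q^*}\,t^{-1/q_0}.
\]
\begin{thm}\label{main}
The semigroup $(P_t)$ has exactly one invariant Borel probability measure $\mu$ on $\Lw$. It has a finite first moment, and for every $t>0$,
\begin{equation}\label{mix}
\sup_{\vt\in\Lw}\ \sup_{\|F\|_{Lip}\le1}\Big|P_tF(\vt)-\int_{\Lw}F\,d\mu\Big|\le\gamma(t).
\end{equation}
\end{thm}

\section{Proof of the contraction inequality in the weighted space}
We first obtain the weighted contraction without the dissipative term. Define
\[
\hat D=\{(x,z)\in\R^{d+1}:x\in D,\ 0<z<w(x)\},\qquad \hat A=(A,0),\qquad \hat g_k(x,z,\xi)=g_k(x,\xi).
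\]
These coefficients satisfy \eqref{growth} and (H3), and the constants $M_N$ are unchanged.

\begin{prp}\label{lift}
The set $\hat D$ is a bounded Lipschitz domain. If $u$ is a kinetic solution on $D$ with datum $\vt$, then $\hat u(t,x,z)=u(t,x)$ is a kinetic solution on $\hat D$ for $\hat A$ and $\hat g_k$, with datum $\vt(x)$. Consequently,
\begin{equation}\label{wc}
\E\|u(t;\vt)-u(t;\tvt)\|_{\Lw}\le\E\|\vt-\tvt\|_{\Lw},\qquad t\ge0 .
\end{equation}
\end{prp}
\begin{proof}
The Lipschitz property needs checking only at the points $(x_0,0)$ and $(x_0,w(x_0))$ with $x_0\in\partial D$. Near $x_0$ we have $D=\{\rho>0\}$, where $\rho$ is Lipschitz and $\rho(x+re)=\rho(x)+r$ for some unit vector $e$. Since $w(x_0)>0$, near the point considered $\hat D$ coincides with $\{\hat\rho>0\}$, where
\[
\hat\rho=\min(\rho(x),z),\qquad\text{respectively}\qquad\hat\rho=\min(\rho(x),w(x)-z).
\]
Take $\hat e=(e,1)$, respectively $\hat e=(e,e\cdot\nabla w-1)$. Then $\hat\rho(y+r\hat e)=\hat\rho(y)+r$. Hence $\{\hat\rho>0\}=\{y+r\hat e:y\perp\hat e,\ r>-\hat\rho(y)\}$ is a Lipschitz epigraph.

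Up to a $\sigma$-null set, $\partial\hat D$ consists of the lateral part $\{x\in\partial D,\ 0<z<w(x)\}$, with surface measure $d\sigma(x)dz$, and the union $\Gamma$ of the bottom $\{x\in D,\ z=0\}$ and the top $\{x\in D,\ z=w(x)\}$. On the top, $d\sigma=\sqrt{d+1}\,dx$. The outward normal velocity $c=\hat A'(\xi)\cdot\mathbf n$ is $0$ on the bottom and $B'(\xi)/\sqrt{d+1}$ on the top. Thus
\begin{equation}\label{out}
c\ge0\quad\text{on }\Gamma,
\end{equation}
so no characteristic enters $\hat D$ through $\Gamma$.

Let $\psi\in C_c^\infty([0,T)\times\overline{\hat D}\times(-N,N))$, and use in \eqref{kin} the test function
\[
\varphi(t,x,\xi)=\int_0^{w(x)}\psi(t,x,z,\xi)\,dz .
\]
Because $\nabla w=-(1,\dots,1)$,
\[
a\cdot\nabla\varphi=\int_0^{w(x)}\hat A'\cdot\nabla_{x,z}\psi\,dz-B'(\xi)\,\psi(t,x,w(x),\xi).
\]
Let $\hat m$ be $m\otimes dz$ restricted to $\{0<z<w(x)\}$; it is a kinetic measure, since $w$ is bounded and continuous. On the lateral part keep the functions $\bar m^\pm_N$, independent of $z$. By Fubini's theorem, we obtain exactly the identity \eqref{kin} for $\hat u$, $\hat m$ and $\psi$, except that the boundary integral over $\Gamma$ is replaced by
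\[
-\int_0^T\!\!\int_\Gamma\int_\R cf_\pm\psi\,d\xi d\sigma dt .
\]
To put this term in the required form, define on $\Gamma$
\[
\bar m^\pm_N(\xi)=\int_\xi^{\pm N}\big(M_Nf^b_\pm+cf_\pm\big)(\zeta)\,d\zeta,\qquad|\xi|<N .
\]
These functions are bounded and predictable, and they tend to $0$ as $\xi\to\pm N$. They are nonnegative by \eqref{out}, because $f_+,f^b_+\ge0$ and $f_-,f^b_-\le0$. An integration by parts gives
\[
\int_\R\big(M_Nf^b_\pm\psi-\bar m^\pm_N\partial_\xi\psi\big)\,d\xi=-\int_\R cf_\pm\psi\,d\xi .
\]
Hence $\hat u$ satisfies Definition \ref{def} on $\hat D$.

Finally, the $L^1(\hat D)$ norm of a function of $x$ alone is its $\Lw$ norm. So \eqref{wc} is \eqref{plain} with $O=\hat D$.
\end{proof}

We now extract the dissipation. For data as in (H2), let
\[
\Lambda(\vt,\tvt)=\limsup_{t\downarrow0}\frac1t\Big(\E\|u(t;\vt)-u(t;\tvt)\|_{\Lw}-\E\|\vt-\tvt\|_{\Lw}\Big).
\]
This quantity is symmetric in its arguments, and $\Lambda\le0$ by \eqref{wc}.

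\begin{prp}\label{rate}
$\Lambda(\vt,\tvt)\le-\E\|B(\vt)-B(\tvt)\|_{L^1_x}$.
\end{prp}
\begin{proof}
\emph{Step 1.} Suppose that $\vt\ge\tvt$, and that $\vt=\tvt$ outside a nonrandom compact set $K\subset D$. Let $u,\tilde u$ be the two solutions and $Z=u-\tilde u$. Put $L=\sup_Dw$ and $\phi=(L-w)\chi$, where $\chi\in C_c^\infty(D;[0,1])$ equals $1$ near $K$. Since $0\le\phi\le L-w$,
\[
w|Z(t)|\le L|Z(t)|-\phi Z(t).
\]
Equality holds at $t=0$, because $Z(0)$ is nonnegative and vanishes outside $K$. Integrate, subtract the equality at $t=0$, and use \eqref{plain} on $D$ together with \eqref{weak}:
\begin{align*}
\E\|Z(t)\|_{\Lw}-\E\|Z(0)\|_{\Lw}
&\le L\big(\E\|Z(t)\|_{L^1_x}-\E\|Z(0)\|_{L^1_x}\big)-\E\int_D(Z(t)-Z(0))\phi\,dx\\
&\le-\int_0^t\E\int_D\big(A(u(r))-A(\tilde u(r))\big)\cdot\nabla\phi\,dxdr .
\end{align*}
Divide by $t$ and apply Lemma \ref{basic}(a). As $A(\vt)-A(\tvt)$ vanishes outside $K$ and $\nabla\phi=(1,\dots,1)$ on $K$, we find
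\[
\Lambda(\vt,\tvt)\le-\E\int_K\big(B(\vt)-B(\tvt)\big)\,dx=-\E\|B(\vt)-B(\tvt)\|_{L^1_x}.
\]

\emph{Step 2.} For general data and a compact set $K\subset D$, put
\[
\vt_1=\min(\vt,\tvt)\,I_K+\vt\,I_{D\setminus K},\qquad \vt_2=\tvt\,I_K+\vt\,I_{D\setminus K}.
\]
Both satisfy (H2), and pointwise
\[
|\vt-\tvt|=|\vt-\vt_1|+|\vt_1-\vt_2|+|\vt_2-\tvt| .
\]
This equality at time $0$ and the triangle inequality at time $t$ yield
\[
\Lambda(\vt,\tvt)\le\Lambda(\vt,\vt_1)+\Lambda(\vt_2,\vt_1)+\Lambda(\vt_2,\tvt).
\]
Step 1 applies to the first two pairs, and the last term is nonpositive by \eqref{wc}. Therefore
\[
\Lambda(\vt,\tvt)\le-\E\int_K\big(B(\vt)+B(\tvt)-2B(\min(\vt,\tvt))\big)\,dx=-\E\int_K|B(\vt)-B(\tvt)|\,dx .
\]
Let $K$ increase to $D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{super}}]
Consider
\[
H(t)=\E\|u(t)-\tilde u(t)\|_{\Lw}+\int_0^t\E\|B(u(r))-B(\tilde u(r))\|_{L^1_x}\,dr .
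\]
By Lemma \ref{basic}(a), both $H$ and the integrand are continuous. By Lemma \ref{basic}(c), Proposition \ref{rate} applies on the shifted basis to the data $u(s)$ and $\tilde u(s)$. It gives $\limsup_{t\downarrow0}(H(s+t)-H(s))/t\le0$ for every $s\ge0$. A continuous function with this property is nonincreasing, which proves \eqref{sc}.
\end{proof}

\section{Proof of the continuous extension and of the Feller property}
\begin{proof}[\textbf{Proof of Proposition \ref{ext}}]
By Lemma \ref{basic}(a) and \eqref{wc}, the map $\vt\mapsto u(\cdot;\vt)$ is $1$-Lipschitz from the dense subspace $L^q_x$ of $\Lw$ into the Banach space $C([0,T];L^1(\Omega;\Lw))$. It therefore extends uniquely, with the same Lipschitz constant.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{feller}}]
The Lipschitz bound follows from Proposition \ref{ext}. So does the Feller property, since convergence in $L^1(\Omega;\Lw)$ implies convergence in law. It remains to prove the semigroup identity, which we do by the usual argument.

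For $\vt\in L^q_x$, solve \eqref{eq} on the canonical Wiener space with its augmented filtration. Substituting the Wiener processes of any stochastic basis into this solution, and into $m$ and $\bar m^\pm_N$, gives a kinetic solution on that basis. By uniqueness, $u(t;\vt)$ is independent of $\mathcal F_0$, and its law is the same on every basis.

Let $F$ be Lipschitz. Suppose $\zeta=\sum_iI_{\Omega_i}\vt_i$, with $\vt_i\in L^q_x$ and $(\Omega_i)$ a finite $\mathcal F_0$-measurable partition of $\Omega$. Multiplying the identities \eqref{kin} by $I_{\Omega_i}$ and summing shows that $u(t;\zeta)=\sum_iI_{\Omega_i}u(t;\vt_i)$. Hence, on every basis,
\begin{equation}\label{markov}
\E F(u(t;\zeta))=\E\,P_tF(\zeta).
\end{equation}
By \eqref{wc}, both sides are continuous in $\zeta$ for the norm of $L^1(\Omega;\Lw)$, so \eqref{markov} holds for all $\zeta$ satisfying (H2). Use it on the shifted basis with $\zeta=u(s;\vt)$. Lemma \ref{basic}(c) then gives $P_{s+t}F(\vt)=P_sP_tF(\vt)$ for $\vt\in L^q_x$, and by density for all $\vt\in\Lw$. Bounded Lipschitz functions determine probability measures, so the identity also holds for bounded measurable $F$.
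\end{proof}

\section{Ergodicity}
As in \cite{DGT,DZZ}, the dissipation in \eqref{sc} forces a decay that does not depend on the data.
\begin{prp}\label{decay}
For all $\vt,\tvt\in\Lw$ and $t>0$, we have $\E\|v(t;\vt)-v(t;\tvt)\|_{\Lw}\le\gamma(t)$.
\end{prp}
\begin{proof}
By density we may assume $\vt,\tvt\in L^q_x$. Put $Z=u(\cdot;\vt)-u(\cdot;\tvt)$ and $h(r)=\E\|Z(r)\|_{\Lw}$. H\"older's inequality gives
\[
h(r)^{q_0+1}\le\|w\|_{L^{q^*}_x}^{q_0+1}\,\E\int_D|Z(r)|^{q_0+1}dx .
\]
By \eqref{sc} and \eqref{coercive}, $h$ is nonincreasing and $h'\le-\kappa h^{q_0+1}$ a.e., where $\kappa=C_{q_0}\|w\|_{L^{q^*}_x}^{-(q_0+1)}$. We may suppose $h(t)>0$. Then $h^{-q_0}$ is nondecreasing on $[0,t]$, with derivative at least $q_0\kappa$ a.e. Hence $h(t)^{-q_0}\ge q_0\kappa t$, that is, $h(t)\le\gamma(t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Write $\nu(F)=\int F\,d\nu$. On a separable Banach space, the probability measures with finite first moment are complete for the Wasserstein distance
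\[
\mathcal W_1(\nu,\nu')=\sup_{\|F\|_{Lip}\le1}|\nu(F)-\nu'(F)|,
\]
see \cite[Theorems 5.10 and 6.18]{V}. Let $\mu_s$ be the law of $v(s;0)$, and let $\|F\|_{Lip}\le1$. By Proposition \ref{decay}, any two values of $P_tF$ differ by at most $\gamma(t)$. Since $\mu_{s+t}(F)=\mu_s(P_tF)$, it follows that
\begin{equation}\label{cauchy}
|\mu_{s+t}(F)-P_tF(\vt)|\le\gamma(t),\qquad s\ge0,\ \vt\in\Lw .
\end{equation}
The choice $\vt=0$ gives $\mathcal W_1(\mu_{s+t},\mu_t)\le\gamma(t)$. Thus, as $s\to\infty$, $\mu_s$ converges in $\mathcal W_1$ to a probability measure $\mu$ with finite first moment. Letting $s\to\infty$ in \eqref{cauchy} proves \eqref{mix}.

The measure $\mu$ is invariant: since $P_tF$ is Lipschitz,
\[
\mu(P_tF)=\lim_{s\to\infty}\mu_s(P_tF)=\lim_{s\to\infty}\mu_{s+t}(F)=\mu(F).
\]
If $\nu$ is any invariant probability measure and $F$ is bounded and $1$-Lipschitz, then \eqref{mix} gives
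\[
|\nu(F)-\mu(F)|=\big|\nu\big(P_tF-\mu(F)\big)\big|\le\gamma(t)\qquad\text{for all }t>0.
\]
Hence $\nu=\mu$.
\end{proof}

\end{document}
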